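# What one trajectory reveals about an unstable autoregression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Wei proved that least squares identifies every scalar linear autoregression, stable or not. Liu and Li asked whether this extends to nonlinear models, and treated trajectories that do not diverge. We remove all stability and recurrence assumptions.

For first-order Lipschitz systems with known Gaussian noise, we construct an estimator that is strongly consistent whenever the least eigenvalue of the information matrix grows faster than $T/\log T$. This threshold is sharp among all estimators, and least squares can fail even at growth rate $T$. For linear systems with known noise covariance, a closed-form estimator identifies every transition matrix at the minimax rate, including the explosive matrices for which least squares is inconsistent. If the covariance is unknown, or the order is two, there is in general no consistent estimator at all.

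## 1. Introduction

Consider an autoregression of order $p$ in $\mathbb R^d$,
$$X_{t+1}=g(Y_t)+\Phi(Y_t)\theta+w_{t+1},\qquad Y_t=(X_t,\dots,X_{t-p+1}).\tag{1}$$
The function $g$ and the $d\times m$ matrix function $\Phi$ are known, and $\theta\in\mathbb R^m$ is unknown. The noise is i.i.d. and the initial values are deterministic. We observe one trajectory up to time $T$. Put
$$V_T=\sum_{t<T}\Phi(Y_t)^\top\Phi(Y_t),\qquad \lambda_T=\lambda_{\min}(V_T),\qquad \|u\|_{V_T}^2=u^\top V_Tu .$$
*Persistent excitation* means $\liminf\lambda_T/T>0$. We write LS for least squares.

### Known results

**General theory.** Lai and Wei [5] proved
$$\|\hat\theta^{LS}_T-\theta\|_{V_T}^2=O(\log\lambda_{\max}(V_T))\quad\text{a.s.}$$
On an exponentially growing trajectory this gives only $O(T)$, which does not imply consistency even under persistent excitation. For scalar linear autoregressions they nevertheless proved persistent excitation and strong consistency for every parameter [6].

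With Gaussian noise, Sternby [17] obtained consistency on $\{\lambda_T\to\infty\}$, but only for almost every $\theta$. Khamaru et al. [4] showed that adaptive designs can cost every estimator a logarithmic factor in risk.

**Nonlinear models.** Results beyond ergodicity cover special threshold models [11] and Harris recurrent chains [7]. Liu and Li [8] treat general scalar models on the event $\{\liminf|Y_t|<\infty\}$. For fixed $\theta$, their estimator discards the data outside a bounded set.

**Linear systems.** For $X_{t+1}=AX_t+w_{t+1}$, finite-sample bounds are known when the spectral radius is at most one [16]. They are also known when $A$ is *regular*, meaning that each eigenvalue outside the unit circle has geometric multiplicity one [3, 14]. The latter bounds depend on the Jordan structure of $A$.

Without regularity, LS is inconsistent [9, 12, 14]; see [21] for a recent account. Phillips and Magdalinos [12] give a consistent instrumental-variable method for a model with common explosive roots. Arbitrary $A$ can be learned from at least a constant multiple of $d$ independent trajectories [18]. To my knowledge, no single-trajectory estimator was known to be consistent for all $A$.

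## 2. Results

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. A known nonsingular noise covariance can be reduced to $I$ by a change of coordinates.

### Every linear system can be learned

Let $X_{t+1}=AX_t+w_{t+1}$, with $\mathbb Ew_t=0$ and $\mathbb Ew_tw_t^\top=I$. Put $n=\lfloor T/2\rfloor$. Regress $X_t$ on both neighbours $(X_{t-1},X_{t+1})$, using only the odd times $t<2n$. Let $\hat B_+$ be the coefficient matrix of $X_{t+1}$, and let $\hat\Omega$ be the average outer product of the $n$ residuals. Define
$$\hat A=\hat B_+^\top\,\hat\Omega^{-1},$$
and set $\hat A=0$ if a required inverse does not exist.

**Theorem 1.** *Let $\delta\in(0,1/2)$. For Gaussian noise put $D=d+\log(1/\delta)$. For other noise with $\mu=\mathbb E|w_1|^4<\infty$, put $D=d^4\mu/\delta^2$. There is an absolute constant $C$ such that, for every $A\in\mathbb R^{d\times d}$, every $X_0$ and every $T\ge CD$,*
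$$\|\hat A-A\|\le C\,(1+\|A\|^2)\sqrt{D/T}$$
*with probability at least $1-\delta$.*

For Gaussian noise, taking $\delta=T^{-2}$ gives strong consistency for every $A$. The lower bound of [16, Theorem 2.3] shows that the Gaussian rate is minimax optimal in $d\ge2$, $T$ and $\delta$ on each fixed ball $\{\|A\|\le R\}$.

### First-order nonlinear systems

Let $B(z,K)$ be the ball of radius $K$ about $z$, and define
$$\omega_K(z,u)=\iint_{B(z,K)^2}|(\Phi(x)-\Phi(x'))u|^2\,dx\,dx'.$$
Two of our statements use the following spatially uniform analogue of the linear independence assumption in [8].

**(U)** There are $K,\kappa>0$ such that $\omega_K(z,u)\ge\kappa|u|^2$ for all $z$ and $u$.

It holds, for example, for linear autoregressions and for $\Phi(x)=(x,\sin x,\cos x)$.

**Theorem 2.** *In (1), let $p=1$, let $g$ and $\Phi$ be globally Lipschitz, and let $w_t\sim N(0,I)$. There is an estimator $\hat\theta_T$ such that, for every $\theta\in\mathbb R^m$, almost surely:*

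1. $\|\hat\theta_T-\theta\|_{V_T}^2=O(T/\log T)$. *Hence $\hat\theta_T\to\theta$ on the event $\{\lambda_T\log T/T\to\infty\}$.*
2. $\|\hat\theta_T-\theta\|_{V_T}\le2\|\hat\theta_T^{LS}-\theta\|_{V_T}$ *for all large $T$, so the Lai–Wei bound is retained.*
3. *If (U) holds, then $|\hat\theta_T-\theta|^2=O(\log T/T)$.*

No bound on $\theta$ needs to be known. We make no claim that this estimator is computationally efficient.

### The hypotheses are needed

Call an estimator *consistent on an event $E$* if $\mathbb P_\theta(E\cap\{|\hat\theta_T-\theta|>\varepsilon\})\to0$ for all $\theta$ and all $\varepsilon>0$.

**Theorem 3.** *The noise below is standard Gaussian, except in (a).*

**(a) Unknown covariance.** *Let $X_{t+1}=AX_t+w_{t+1}$ with $d\ge2$ and $w_t\sim N(0,\Sigma)$, where $\Sigma\succ0$ is unknown. There is no consistent estimator of $A$.*

**(b) Order two, linear.** *Let $X_{t+1}=A_1X_t+A_2X_{t-1}+w_{t+1}$ with $d\ge3$. There is no consistent estimator of $A_1$.*

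**(c) Order two, scalar.** *There are smooth Lipschitz functions $\psi_\pm$ such that, in the model*
$$y_{t+1}=\theta_1y_t+\theta_2y_{t-1}+\theta_3\psi_+(y_t)+\theta_4\psi_-(y_t)+w_{t+1},\qquad y_0=1,\ y_{-1}=0,\tag{2}$$
*no estimator is consistent on $\{\liminf\lambda_T/T>0\}$.*

**(d) The threshold is sharp.** *There is a model satisfying the hypotheses of Theorem 2, with $d=m=4$, in which no estimator is consistent on $\{\liminf\lambda_T\log T/T>0\}$.*

**(e) LS fails at order one.** *Let $y_{t+1}=\theta_1y_t+\theta_2\psi_+(y_t)+w_{t+1}$ with $y_0=1$ and $\theta=(2,0)$. With positive probability, excitation is persistent and the LS estimate of $\theta_1$ converges to $1/2$.*

The models in (c) and (e) belong to the additive class of [8] and satisfy its Assumption A2. So the consistency theorems of [8] do not extend to divergent trajectories for every parameter, even under persistent excitation and with a different estimator.

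The excitation estimate of [8] does extend, in every order.

**Proposition 4.** *In (1), let $d=1$, let $g$ and $\Phi$ be globally Lipschitz, and assume (U). Suppose the noise has a finite moment of some order $b>2$ and a density bounded away from zero on bounded sets. Then $\liminf\lambda_T/T>0$ almost surely, for every $\theta$.*

For Gaussian noise, Sternby's theorem then shows that recursive LS is strongly consistent for almost every $\theta$, whether or not the trajectory diverges.

### Method

An unstable trajectory carries a random exponential trend determined by its noise. Fitting this trend can correlate the regressors with future noise, which biases LS. We instead condition each short stretch of the path on both endpoints. This fixes the trend and makes the stretches independent.

Two-sided conditioning goes back to Ogawara [10] and to Besag's coding method [1]. Dufour and Torrès [2] used it for exact tests in scalar autoregressions, including nonstationary ones. The negative results start from the classical equivalence of causal and noncausal stationary Gaussian autoregressions [13].

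## 3. Proof of Theorem 1

In this section $c$ and $C$ are absolute constants. Put $J=I+A^\top A$ and $\beta=\|J\|^{1/2}$. For $t\ge1$ define
$$e_t=w_t-A^\top w_{t+1}=JX_t-AX_{t-1}-A^\top X_{t+1}.\tag{3}$$
The $e_t$ of a given parity are i.i.d., centred, and have covariance $J$. Moreover
$$\mathbb E\,e_tX_s^\top=0\qquad(s\ne t).\tag{4}$$
This is clear for $s<t$. For $s>t$ the expectation is $(A^{s-t})^\top-A^\top(A^{s-t-1})^\top=0$.

For $1\le j\le n$, let $U$ have rows $(X_{2j-2}^\top,X_{2j}^\top)$ and let $G$ have rows $e_{2j-1}^\top J^{-1/2}$. Let $\Pi$ be the orthogonal projection onto the column space of $U$, and put $S=G^\top(I-\Pi)G/n$. When $U$ has full column rank, (3) gives
$$\hat B_+^\top=AJ^{-1}+[U^+G]_2J^{-1/2},\qquad \hat\Omega=J^{-1/2}SJ^{-1/2}.$$
Here $U^+$ is the pseudoinverse and $[\cdot]_2$ denotes the last $d$ rows. Hence
$$\hat A-A=AJ^{-1/2}(S^{-1}-I)J^{1/2}+[U^+G]_2S^{-1}J^{1/2}.$$
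Since $\|AJ^{-1/2}\|\le1$,
$$\|\hat A-A\|\le\beta\|S^{-1}-I\|+\beta\|S^{-1}\|\,\frac{\|\Pi G\|}{s_{\min}(U)},$$
where $s_{\min}$ is the least singular value. It therefore suffices to prove that, with probability at least $1-\delta$,
$$\|G^\top G/n-I\|\le C\sqrt{D/n},\qquad\|\Pi G\|\le C\sqrt D,\qquad s_{\min}(U)\ge c\sqrt n/\beta.\tag{5}$$

### Gaussian noise

The singular values of an $N\times q$ standard Gaussian matrix lie within $\sqrt q+x$ of $\sqrt N$, with probability at least $1-2e^{-x^2/2}$ [19, Corollary 5.35]. By (4), $G$ is a standard Gaussian matrix independent of $U$. Since $\operatorname{rank}\Pi\le2d$, the first two bounds in (5) follow.

For the third, keep only the $N=\lfloor n/2\rfloor$ rows $(X_2,X_4),(X_6,X_8),\dots$ of $U$. By (3) and (4) at even times, this submatrix equals
$$(F+H)\operatorname{diag}(J^{-1/2},J^{-1/2}),$$
where $F$ is a function of the odd states and $H$ is an independent standard Gaussian matrix.

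Project onto an $(N-2d)$-dimensional subspace orthogonal to the columns of $F$. This removes $F$ and turns $H$ into an $(N-2d)\times2d$ standard Gaussian matrix. The third bound follows.

### Noise with a fourth moment

Let $W$ be a stack of independent copies of $w_1$. For every matrix $M$,
$$\operatorname{Var}(W^\top MW)\le2\mu\|M\|_F^2.\tag{6}$$
To see this, symmetrize $M$ and expand in $d\times d$ blocks. The terms $w_i^\top M_{ii}w_i$ and $2w_i^\top M_{ij}w_j$ $(i<j)$ are uncorrelated. Their variances are at most $\mu\|M_{ii}\|_F^2$ and $4\|M_{ij}\|_F^2$ respectively.

**Removing the trend.** Let $B=\lceil128d^2\mu/\delta\rceil$. Divide the rows into $B$ consecutive blocks of length $k=\lfloor n/B\rfloor$, with fewer than $B$ rows left over.

Within a block, the initial state of the block contributes to each column of $U$ a sequence of the form $i\mapsto a^\top A^{2i}x$. By Cayley–Hamilton, all such sequences lie in a deterministic subspace of $\mathbb R^k$ of dimension at most $d$. Let $Q$ project each block onto the orthogonal complement of this subspace and annihilate the leftover rows. Then $\operatorname{rank}(I-Q)\le B(d+1)$.

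The blocks of $(QU,G)$ are the same linear function of disjoint stacks of noises, so they are i.i.d.

**The expected Gram matrix.** Put $\Gamma=\mathbb E\,U^\top QU$, and fix $v=(v_1,v_2)\in\mathbb R^{2d}$. By (3), $Uv$ is a linear function of $X_0$ and the odd states, plus the vector $\nu$ with entries
$$\nu_j=v_1^\top J^{-1}e_{2j-2}+v_2^\top J^{-1}e_{2j}\qquad(e_0:=0).$$
By (4), the two parts are uncorrelated. Let $s=v_1^\top J^{-1}v_1+v_2^\top J^{-1}v_2$, so that $s\ge|v|^2/\beta^2$. The covariance of $\nu$ has trace at least $(n-1)s$ and norm at most $2s$. Therefore
$$v^\top\Gamma v\ge\mathbb E|Q\nu|^2\ge\big(n-1-2B(d+1)\big)s\ge\frac{n|v|^2}{2\beta^2}.$$

**Concentration.** Let $\bar U=QU\Gamma^{-1/2}$. In a block with noise stack $W$, column $i$ of $\bar U$ is $L_iW$ with $\|L_i\|_F^2=1/B$. Column $l$ of $G$ is $N_lW$ with $N_lN_l^\top=I$. Summing (6) over the blocks, and using (4) for the means, gives
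$$\mathbb E\|\bar U^\top\bar U-I\|_F^2\le8d^2\mu/B,\qquad \mathbb E\|\bar U^\top G\|_F^2\le4d^2\mu.$$
Applying (6) to the whole noise sequence gives $\mathbb E\|G^\top G/n-I\|_F^2\le2d^2\mu/n$. Also $\mathbb E\|(I-Q)G\|_F^2\le Bd(d+1)$.

Apply Markov's inequality to each of these four quantities at level $\delta/4$. This gives the first bound in (5). It also gives $\bar U^\top\bar U\succeq I/2$, so $U^\top U\succeq U^\top QU\succeq\Gamma/2$, which is the third bound.

Finally, the column space of $U$ lies in the orthogonal sum of the range of $I-Q$ and the column space of $\bar U$. Hence
$$\|\Pi G\|_F^2\le\|(I-Q)G\|_F^2+2\|\bar U^\top G\|_F^2\le CD.$$
This proves (5). ∎

## 4. Proof of Theorem 2

Write $f_\vartheta=g+\Phi\vartheta$, $L=\log T$ and $\mathcal F_t=\sigma(w_1,\dots,w_t)$. Constants may now depend on the model and on the true parameter $\theta$. "Eventually" means almost surely for all large $T$.

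### The estimator

For $0\le t\le T-3$, the density under $\vartheta$ of $(X_{t+1},X_{t+2})$ given $(X_t,X_{t+3})$ is $q_{t,\vartheta}=e^{-\mathcal E}/Z$. Here $Z$ is the normalizing constant and
$$\mathcal E(x,y)=\tfrac12\big(|x-f_\vartheta(X_t)|^2+|y-f_\vartheta(x)|^2+|X_{t+3}-f_\vartheta(y)|^2\big).$$
For $r=0,1,2$ put
$$\ell_r(\vartheta)=\sum_{t\equiv r\ (\mathrm{mod}\ 3)}\log q_{t,\vartheta}(X_{t+1},X_{t+2}).$$
Define the compact sets
$$\mathcal C_T=\Big\{\vartheta:\ |\vartheta|\le L,\ \max_{t<T}|X_{t+1}-f_\vartheta(X_t)|\le L\Big\},$$
$$\mathcal D_T=\Big\{\vartheta\in\mathcal C_T:\ \ell_r(\vartheta)\ge\max_{\mathcal C_T}\ell_r-(6m+6)L\ \text{ for }r=0,1,2\Big\}.$$
Let $\hat\theta_T$ minimize $\sum_{t<T}|X_{t+1}-f_\vartheta(X_t)|^2$ over $\mathcal D_T$. Break ties lexicographically, and put $\hat\theta_T=0$ if $\mathcal D_T$ is empty. Write $\hat u=\hat\theta_T-\theta$.

Steps 1 and 2 show that the error function $\Phi(\cdot)\hat u$ is almost locally constant along the path. Step 3 deduces that its values are almost determined about $\log T$ steps in advance. Step 4 bounds the LS error for such regressors.

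### Step 1. The conditional densities are estimated accurately

Put $H_t(\vartheta)=1-\int\sqrt{q_{t,\vartheta}\,q_{t,\theta}}$. Let $z_{t,0}=X_t$ and $z_{t,i+1}=f_\theta(z_{t,i})$.

**Lemma 5.** *Eventually $\theta\in\mathcal D_T$ and $\sum_{t\le T-3}H_t(\hat\theta_T)\le CL$.*

*Proof.* We use the standard likelihood–Hellinger argument (see [20]). The point is that its covering number can be kept polynomial, although the states may be exponentially large.

Fix $r$, and let $t$ range over the indices in $\ell_r$. Let $\mathcal G=\sigma(X_s:s\equiv r\bmod 3)$. Given $\mathcal G$, the pairs $(X_{t+1},X_{t+2})$ are independent with densities $q_{t,\theta}$. Define the $\mathcal G$-measurable norm
$$\|u\|_*=|u|+\max_{t,\ 0\le i\le2}|\Phi(z_{t,i})u|.$$
For large $T$, the ball $\mathcal B=\{\vartheta:\|\vartheta-\theta\|_*\le L^3\}$ has a $T^{-2}$-net in this norm with at most $(3L^3T^2)^m\le T^{3m}$ points. Put
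$$\Psi(\vartheta)=\tfrac12\big(\ell_r(\vartheta)-\ell_r(\theta)\big)+\sum_tH_t(\vartheta).$$
At each net point,
$$\mathbb E[e^{\Psi}\mid\mathcal G]=\prod_t(1-H_t)e^{H_t}\le1.$$
By a union bound and Borel–Cantelli, eventually $\Psi\le(3m+2)L$ on the net.

Eventually we also have $\max_{s\le T}|w_s|\le L$, and we work on this event. Then $\theta\in\mathcal C_T$ and $|X_{t+i}-z_{t,i}|\le CL$ for $i\le3$. If $\theta+u\in\mathcal C_T$, then $|u|\le2L$ and $|\Phi(X_s)u|\le2L$ for $s<T$. Hence $\|u\|_*\le CL^2$, and so $\mathcal C_T\subset\mathcal B$.

To pass from the net to $\mathcal B$, we bound derivatives in $\vartheta$. Let $\vartheta\in\mathcal B$ and $\varrho=1+|x-z_{t,1}|+|y-z_{t,2}|$. We have
$$|x-z_{t,1}|\le\sqrt{2\mathcal E}+L^3,\qquad|y-z_{t,2}|\le\sqrt{2\mathcal E}+CL^3|x-z_{t,1}|+L^3.$$
So in any direction $v$ with $\|v\|_*\le1$,
$$|\partial_v\mathcal E|\le C\varrho\sqrt{\mathcal E}\le CL^6(1+\mathcal E).$$

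Where $\varrho=O(L)$, and in particular at the observed pair, we have $\mathcal E\le CL^8$. This gives $Z\ge e^{-CL^8}$. Dropping the last square in $\mathcal E$ gives $\int e^{-\mathcal E/2}\le(4\pi)^d$. Thus $\int e^{\mathcal E/2}q_{t,\vartheta}\le e^{CL^8}$, and therefore $\int\mathcal E^2q_{t,\vartheta}\le CL^{16}$.

It follows that
$$\partial_v\log q_{t,\vartheta}=-\partial_v\mathcal E+\int q_{t,\vartheta}\,\partial_v\mathcal E$$
is bounded by $CL^{14}$, both at the observed pair and in $L^2(q_{t,\vartheta})$. By Cauchy–Schwarz, $|\partial_vH_t|\le CL^{14}$. So $\Psi$ is $CTL^{14}$-Lipschitz on $\mathcal B$ for $\|\cdot\|_*$, and eventually
$$\Psi\le(3m+3)L\quad\text{on }\mathcal C_T.$$

Since $H_t\ge0$, this inequality for $r=0,1,2$ shows that $\theta\in\mathcal D_T$. Also $\ell_r(\hat\theta_T)\ge\ell_r(\theta)-(6m+6)L$, so $\sum_{t\equiv r}H_t(\hat\theta_T)\le(6m+6)L$. ∎

### Step 2. The error is almost locally constant

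Call $t\le T-3$ *$K$-good* if $|X_{t+3}-z_{t,3}|\le K$.

**Lemma 6.** *If $K\ge1$ and $t$ is $K$-good, then for all $u$,*
$$\omega_K(z_{t,1},u)\le e^{CK^2}(1+|u|^2)\,H_t(\theta+u).$$

*Proof.* Let $O=B(z_{t,1},K)\times B(z_{t,2},K)$. At $\vartheta=\theta$ we have $Z\le(2\pi)^d$, and $\mathcal E\le CK^2$ on $O$. So $q_{t,\theta}\ge e^{-CK^2}$ on $O$. With $\chi=\log(q_{t,\theta+u}/q_{t,\theta})$,
$$2H_t(\theta+u)=\int(e^{\chi/2}-1)^2q_{t,\theta}\ge e^{-CK^2}\int_O\min(1,\chi^2).\tag{7}$$

The function $\chi(x,y)$ equals $y^\top\Phi(x)u$, plus a function of $x$, plus a function of $y$. Hence
$$\Delta:=\chi(x,y)-\chi(x',y)-\chi(x,y')+\chi(x',y')=(y-y')^\top(\Phi(x)-\Phi(x'))u.$$
On $O\times O$ we have $|\Delta|\le CK^2|u|$, so $\Delta^2\le CK^4(1+|u|^2)\min(1,\Delta^2)$. In turn, $\min(1,\Delta^2)$ is at most four times the sum of $\min(1,\chi^2)$ over the four points.

Integrate over $O\times O$ and use (7). The lemma follows because $\iint(y-y')(y-y')^\top dy\,dy'\succeq cI$. ∎

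If $t$ is not $K$-good, then one of $w_{t+1},w_{t+2},w_{t+3}$ has norm at least $cK$. The averages of $e^{|w_s|^2/4}$ converge almost surely. So eventually, for all $K\ge1$ simultaneously,
$$\#\{t\le T-3:\ t\text{ is not }K\text{-good}\}\le CTe^{-cK^2}.\tag{8}$$

**Proof of assertion 3.** Fix $K$ so large that (U) holds and, eventually, at least $T/2$ indices are $K$-good. Lemmas 5 and 6 give $\kappa T|\hat u|^2/2\le C(1+|\hat u|^2)L$. Hence $|\hat u|^2=O(L/T)$. ∎

We now drop (U). For a random vector, let $\operatorname{Var}$ denote the trace of its covariance. Define symmetric matrices $\Gamma_t$ by
$$u^\top\Gamma_tu=\operatorname{Var}(\Phi(X_{t+1})u\mid\mathcal F_t)\qquad(u\in\mathbb R^m).$$
A variance is half the mean squared difference of two independent copies. Since $X_{t+1}=z_{t,1}+w_{t+1}$ and $\Phi$ is Lipschitz, this gives
$$\|\Gamma_t\|\le C,\qquad u^\top\Gamma_tu\le C\omega_K(z_{t,1},u)+C|u|^2e^{-cK^2}.$$
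Combine these bounds with Lemmas 5 and 6, (8) and $|\hat u|\le2L$. Eventually, for all $K\ge1$,
$$\sum_{t<T}\hat u^\top\Gamma_t\hat u\le Ce^{CK^2}L^3+CL^2Te^{-cK^2}.$$
Take $K^2$ to be a small multiple of $L$. For some constant $\gamma>0$, eventually
$$\sum_{t<T}\hat u^\top\Gamma_t\hat u\le T^{1-\gamma}.\tag{9}$$

### Step 3. The error is almost determined in advance

Split $\{0,\dots,T-1\}$ into consecutive blocks of length $k=\lfloor\varepsilon L\rfloor$, the last possibly shorter. The constant $\varepsilon>0$ is chosen below. For $t$ in the block starting at $\tau$, put
$$\bar\Phi_t=\mathbb E[\Phi(X_t)\mid\mathcal F_\tau],\qquad R_t=\Phi(X_t)-\bar\Phi_t.$$
Then $R_\tau=0$. We claim that there is a constant $\Lambda$, independent of $k$, such that for $t>\tau$,
$$\mathbb E[R_t^\top R_t\mid\mathcal F_\tau]\preceq\Lambda^k\,\mathbb E[\Gamma_{t-1}\mid\mathcal F_\tau].\tag{10}$$

Fix a deterministic $u$ and let $h(z)=\mathbb E\,\Phi(z+w_1)u$. Gaussian integration by parts gives $Dh(z)=\mathbb E[\Phi(z+w_1)u\,w_1^\top]$. By Bessel's inequality,
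$$\|Dh(z)\|_F^2\le\operatorname{Var}(\Phi(z+w_1)u).$$
The law of total variance gives
$$\mathbb E[|R_tu|^2\mid\mathcal F_\tau]=\mathbb E[u^\top\Gamma_{t-1}u\mid\mathcal F_\tau]+\operatorname{Var}\big(h(f_\theta(X_{t-1}))\mid\mathcal F_\tau\big).$$
Given $\mathcal F_\tau$, the vector $f_\theta(X_{t-1})$ is a $C^k$-Lipschitz function of $(w_{\tau+1},\dots,w_{t-1})$. By the Gaussian Poincaré inequality, the last variance is at most
$$C^{2k}\,\mathbb E\big[\|Dh(f_\theta(X_{t-1}))\|_F^2\mid\mathcal F_\tau\big]\le C^{2k}\,\mathbb E[u^\top\Gamma_{t-1}u\mid\mathcal F_\tau].$$
This proves (10).

Since $\hat u$ is random, we need a pathwise version. Let
$$M_\tau=\sum_t\big(R_t^\top R_t-\Lambda^k\Gamma_{t-1}\big),$$
where the sum is over $t>\tau$ in the block. Then $M_\tau$ is $\mathcal F_{\tau+k}$-measurable and $\mathbb E[M_\tau\mid\mathcal F_\tau]\preceq0$. Each $R_t$ is conditionally a centred $C^k$-Lipschitz function of Gaussian variables. Hence $(\mathbb E\|M_\tau\|^8)^{1/8}\le C_1^k$ for a constant $C_1$.

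Choose $\varepsilon$ so that $C_1^k\le T^{1/16}$ and $\Lambda^k\le T^{\gamma/2}$. Burkholder's inequality, applied entrywise, gives
$$\mathbb P\Big(\Big\|\sum_\tau\big(M_\tau-\mathbb E[M_\tau\mid\mathcal F_\tau]\big)\Big\|>T^{3/4}\Big)\le C\big(T^{1/16+1/2-3/4}\big)^8=CT^{-3/2}.$$
So eventually $\sum_\tau M_\tau\preceq T^{3/4}I$. Together with (9), this gives a constant $\gamma'>0$ such that eventually
$$\sum_{t<T}|R_t\hat u|^2\le T^{1-\gamma/2}+4L^2T^{3/4}\le T^{1-\gamma'}.\tag{11}$$

### Step 4. Conclusion

Stack the vectors $\Phi(X_t)\hat u$, $R_t\hat u$ and $w_{t+1}$, for $t<T$, into $a$, $\rho$ and $W$ respectively. Then $|a|=\|\hat u\|_{V_T}$. Eventually $\theta\in\mathcal D_T$, so the definition of $\hat\theta_T$ gives
$$|a|^2\le2\langle a,W\rangle.\tag{12}$$
The vector $a$ lies in the column space of the design matrix. The projection of $W$ onto that space has norm $\|\hat\theta_T^{LS}-\theta\|_{V_T}$. So (12) proves assertion 2.

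Let $P$ be the block-diagonal orthogonal projection that, on each block, projects onto the column space of the stacked matrices $\bar\Phi_t$. Its block starting at $\tau$ is $\mathcal F_\tau$-measurable and has rank at most $m$. The corresponding block of $W$ is independent of $\mathcal F_\tau$. Successive conditioning gives
$$\mathbb E\,e^{|PW|^2/4}\le2^{m\lceil T/k\rceil/2}.$$
So eventually $|PW|^2\le4m\lceil T/k\rceil$.

Since $(I-P)a=(I-P)\rho$, (12) gives $|a|^2\le2|a|\,|PW|+2|\rho|\,|W|$. By (11) and $|W|^2=O(T)$,
$$|a|^2\le4|PW|^2+4|\rho|\,|W|=O(T/\log T)+O(T^{1-\gamma'/2}).$$
This proves assertion 1. ∎

## 5. Proof of Theorem 3

### Three tools

We write $\sim$ for mutual absolute continuity of laws of infinite trajectories.

The first tool is the Kabanov–Liptser–Shiryaev criterion [15, Ch. VII, §6].

**(G)** Suppose two laws have conditionally Gaussian steps with the same nonsingular covariance, and their conditional means differ by $\Delta_t$. If $\sum_t|\Delta_t|^2<\infty$ almost surely under both laws, then the laws are equivalent.

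For a prior $\pi$, write $\mathbb P_\pi=\int\mathbb P_\theta\,d\pi(\theta)$.

**Lemma 7.** *Suppose the quantity to be estimated takes values, under priors $\pi$ and $\pi'$, in two sets at positive distance. If $\mathbb P_\pi$ and $\mathbb P_{\pi'}$ are equivalent on an event $E$ of positive probability, then no estimator is consistent on $E$.*

*Proof.* Let $F_T$ be the event that the estimate is closer to the first set. By dominated convergence, consistency gives $\mathbb P_\pi(E\setminus F_T)\to0$ and $\mathbb P_{\pi'}(E\cap F_T)\to0$. Equivalence then gives $\mathbb P_\pi(E\cap F_T)\to0$. So $\mathbb P_\pi(E)=0$, a contradiction. ∎

Define two stable scalar processes, with zero initial values and standard Gaussian noise:
$$\eta_{t+1}=\tfrac12\eta_t+\tfrac12w_{t+1},\qquad\zeta_{t+1}=\tfrac14\zeta_{t-1}+\tfrac12w_{t+1}.$$
Let $Z\sim N(0,1)$ be independent of them.

**Lemma 8.** *For any deterministic initial values, the following hold for sequences indexed by $t\ge1$.*

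1. *If $x_{t+1}=2x_t+w_{t+1}$, then $\operatorname{Law}(x_t)\sim\operatorname{Law}(\eta_t+2^tZ)$.*
2. *If $x_{t+1}=\pm\frac32x_t+x_{t-1}+w_{t+1}$, then $\operatorname{Law}(x_t)\sim\operatorname{Law}(\zeta_t+(\pm2)^tZ)$.*

*Proof.* On the unit circle,
$$|1-2z|^2=4|1-z/2|^2,\qquad|1\mp\tfrac32z-z^2|^2=|1\mp2z|^2\,|1\pm z/2|^2=4|1-z^2/4|^2.$$

For part 2, let $\xi$ be the stationary version of $\zeta$. By the second identity, $\xi_{t+1}\mp\frac32\xi_t-\xi_{t-1}$ is standard Gaussian white noise. So $x$ can be realized as
$$x_t=\xi_t+Z'(\pm2)^t+Z''(\mp\tfrac12)^t,$$
with $Z'$ and $Z''$ chosen to match the initial values. Both are affine functions of $(\xi_0,\xi_{-1})$, and $Z'$ is a nondegenerate Gaussian variable.

The stable recursion writes $\xi$ as a copy of $\zeta$ independent of $(\xi_0,\xi_{-1})$, plus an exponentially decaying sequence determined by $(\xi_0,\xi_{-1})$. Condition on this pair. By (G), deleting the decaying terms gives an equivalent law. Now integrate over the pair, and replace the law of $Z'$ by the equivalent law $N(0,1)$.

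Part 1 is the same argument, with $\xi$ the stationary version of $\eta$ and $x_t=\xi_t+2^t(x_0-\xi_0)$. ∎

In (a) and (b), $\boldsymbol\eta$ and $\boldsymbol\zeta$ denote vectors of $d$ independent copies of $\eta$ and $\zeta$. Their laws are rotation invariant. Let $P$ be the orthogonal projection onto a uniformly random line in $\mathbb R^d$.

### Proof of (a)

Let $\pi$ be the point mass at $(A,\Sigma)=(2I,I)$. Let $\pi'$ be the law of
$$A=2P+\tfrac12(I-P),\qquad\Sigma=P+\tfrac14(I-P).$$
Apply Lemma 8 in an orthonormal eigenbasis, using (G) to remove the initial values of the stable coordinates. In each case the trajectory law is equivalent to that of $\boldsymbol\eta_t+2^t\mathbf Z$, with $\mathbf Z$ independent of $\boldsymbol\eta$.

Under $\pi$, the vector $\mathbf Z$ has law $N(0,I)$. Under $\pi'$, it has law $N(0,P)$ given $P$. After averaging over $P$, its law is again equivalent to Lebesgue measure. Hence $\mathbb P_\pi\sim\mathbb P_{\pi'}$. The two sets of matrices $A$ are at distance $3/2$, so Lemma 7 applies. ∎

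### Proof of (b)

Take $A_2=I$, and let the two priors be the laws of $A_1=\frac32(2P-I)$ and $A_1=-\frac32(2P-I)$. Their traces differ when $d\ge3$, so their supports are at positive distance.

By Lemma 8, the trajectory law is equivalent to that of
$$\boldsymbol\zeta_t+2^t\mathbf Z_++(-2)^t\mathbf Z_-,$$
where, given $A_1$, the $\mathbf Z_\pm$ are independent standard Gaussian vectors on its eigenspaces for $\pm\frac32$.

Under either prior, the directions of $\mathbf Z_+$ and $\mathbf Z_-$ form a uniformly random orthonormal pair. Their lengths are independent of this pair and have a positive density on $(0,\infty)^2$. So the two mixtures are equivalent, and Lemma 7 applies. ∎

### Proof of (c)

First consider the time-dependent recursion
$$y_{t+1}=\theta^\top\varphi_t+w_{t+1},\qquad\varphi_t=(y_t,\,y_{t-1},\,2^t,\,(-2)^t)^\top.\tag{13}$$
With $\alpha$ standard Gaussian, let $\pi_+$ be the law of $(\frac32,1,0,\alpha)$ and let $\pi_-$ be the law of $(-\frac32,1,\alpha,0)$. The forcing terms have particular solutions $-\frac\alpha3(-2)^t$ and $\frac\alpha32^t$ respectively. By Lemma 8, both mixtures are equivalent to the law $\mathbb Q$ of
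$$y_t=\zeta_t+2^tZ_++(-2)^tZ_-,$$
where $Z_\pm$ are independent standard Gaussian variables, independent of $\zeta$. Under each prior, one trend comes from the noise and the other from the parameter.

We claim that
$$\liminf_{T\to\infty}\frac1T\lambda_{\min}\Big(\sum_{t<T}\varphi_t\varphi_t^\top\Big)>0\qquad\mathbb Q\text{-a.s.}\tag{14}$$
For $t\ge2$, $\varphi_t$ is the image of $(\zeta_t,\zeta_{t-1},2^t,(-2)^t)$ under an invertible linear map that does not depend on $t$. Consider the matrix with the latter vectors as rows, for $2\le t<T$.

- The Gram matrix of its first two columns is $T(\frac4{15}I+o(1))$.
- The Gram matrix of its last two columns is at least $c4^TI$, as the last two rows show.
- The projections of the first two columns onto the span of the last two are centred two-dimensional Gaussian vectors with bounded covariance. Their squared norms are therefore $O(\log T)$ almost surely.

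The two column spaces are thus asymptotically orthogonal, and (14) follows.

Now let $I_t=[\frac342^t,\frac542^t]$ for $t\ge0$. The gap between $I_t$ and $I_{t+1}$ has length $2^t/4$. So there are smooth Lipschitz functions $\psi_\pm$ equal to $(\pm2)^t$ on $I_t$.

On the event $E=\{y_t\in I_t\text{ for all }t\ge0\}$, the laws of (2) and (13) coincide. Also $\mathbb Q(E)>0$. Indeed, it suffices that $|Z_+-1|+|Z_-|\le\frac18$ and that the noises driving $\zeta$ satisfy $|w_t|\le2^t/8$ for all $t$, since then $|\zeta_t|\le2^t/8$.

By (14), excitation is persistent almost surely on $E$ under both mixtures. Lemma 7 completes the proof. ∎

### Proof of (e)

On $E$, Lemma 8 shows that the law of $y$ is equivalent to that of $\eta_t+2^tZ$. As in (c), $E$ has positive probability and excitation is persistent on it.

The LS coefficient of $y_t$ can be computed after projecting out the column $(2^t)$. This projection removes the terms containing $Z$. It changes the columns $(\eta_t)$ and $(\eta_{t+1})$ by vectors of squared norm $O(\log T)$. So the coefficient has the same limit as $\sum\eta_t\eta_{t+1}/\sum\eta_t^2$, which is $1/2$. ∎

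### Proof of (d)

We simulate (13) by a first-order system with noise in every coordinate. Step $s$ of (13) will take about $\log s$ units of time, during which the new value is amplified enough to be stored accurately.

**A time-dependent system.** Use three scalar registers $r^0,r^1,r^2$, with superscripts read modulo 3, all starting at zero. Stage $s\ge1$ lasts $n_s=\lceil\log_2(s+1)\rceil$ steps. Put $K_0=K_{-1}=1$ and
$$K_s=\Big(\sum_{i=0}^{n_s-1}4^i\Big)^{1/2}\ge\frac{s+1}2,\qquad c_{s,k}=\frac{2^{n_s-k}}{K_s}\quad(1\le k\le n_s).$$
Then $c_s=(c_{s,k})_k$ is a unit vector. At step $k$ of stage $s$, update
$$r^s\leftarrow2\cdot\mathbf 1_{\{k>1\}}r^s+c_{s,k}\,\theta^\top\tilde\varphi_{s,k}+\text{noise},$$
where
$$\tilde\varphi_{s,k}=\Big(\frac{r^{s-1}}{K_{s-1}},\ \frac{r^{s-2}}{K_{s-2}},\ 2^{s-1},\ (-2)^{s-1}\Big)^\top$$
uses the current register values. The other two registers are idle: each only receives additive noise. All noises are independent and standard Gaussian.

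Let $K_sy_s$ be the value of $r^s$ at the end of stage $s$. Put $y_0=y_{-1}=0$, and define $\varphi_s$ from $y$ as in (13).

**Comparison with (13).** Define the *ideal system* by replacing $\tilde\varphi_{s,k}$ with $\varphi_{s-1}$ in the update. In both systems, a register that is idle in stage $s$ has accumulated at most $2n_s$ noises since it was last written or initialized. So under both laws,
$$\mathbb E\sum_{s,k}c_{s,k}^2\,|\tilde\varphi_{s,k}-\varphi_{s-1}|^2\le C\sum_s\frac{n_s}{s^2}<\infty.\tag{15}$$
By (G), the actual and ideal laws are equivalent for every $\theta$.

In the ideal system, let $o_{s,k}=r^s_{\rm new}-2\cdot\mathbf 1_{\{k>1\}}r^s_{\rm old}$. The vector $o_s$ is $(\theta^\top\varphi_{s-1})c_s$ plus a standard Gaussian vector, and $y_s=c_s^\top o_s$. So $y$ satisfies (13) exactly.

The components of the $o_s$ orthogonal to $c_s$, together with the increments of the idle registers, are independent of $y$. Their law does not depend on $\theta$. Together with $y$, they determine the whole path by a map that does not depend on $\theta$.

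The ideal mixtures under $\pi_+$ and $\pi_-$ are therefore equivalent, and hence so are the actual mixtures.

**Excitation.** After $S$ stages, the rows $c_{s,k}\varphi_{s-1}^\top$ have Gram matrix $\sum_{s<S}\varphi_s\varphi_s^\top$. By (15), the actual design differs from this one by a matrix whose Frobenius norm is almost surely bounded in $S$. By time $T$, the number of completed stages is of order $T/\log T$. So (14) gives
$$\liminf\lambda_T\log T/T>0$$
almost surely under both mixtures.

**Removing the time dependence.** Add a fourth coordinate $z_{t+1}=5z_t+\text{noise}$, with $z_0=1$. It is independent of the registers, and with positive probability $|z_t-5^t|\le5^t/2$ for all $t$.

Under $\pi_\pm$, the register vector satisfies $|r_{t+1}|_\infty\le\frac92|r_t|_\infty+O(2^t)$ almost surely. Hence $|r_t|=O(5^t)$. For a large constant $M$, the state therefore lies in
$$O_t=\{(r,z):\ |r|\le M5^t,\ |z-5^t|\le5^t/2\}$$
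at every time $t$, on an event $E'$ of positive probability under both mixtures.

Define $g$ and $\Phi$ on $O_t$ by the update rule for time $t$. On $O_t$ they are affine, with uniformly bounded slopes and values of size $O(5^t)$. For $t'<t$, the distance between $O_{t'}$ and $O_t$ is at least $5^{t-1}$. So $g$ and $\Phi$ are Lipschitz on $\bigcup_tO_t$. Extend them coordinatewise to Lipschitz functions on $\mathbb R^4$ by McShane's theorem.

On $E'$, this autonomous model has the same law and the same design as the time-dependent system. Lemma 7 completes the proof. ∎

## 6. Proof of Proposition 4

Given $\mathcal F_t$, the density of $Y_{t+p}$ is a product of $p$ noise densities evaluated at the successive residuals. On the ball of radius $K$ around the noiseless iterate of $Y_t$, these residuals are at most $CK$. So the density is bounded below there, uniformly in $Y_t$. By (U), for every unit vector $u$,
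$$\operatorname{Var}(\Phi(Y_{t+p})u\mid\mathcal F_t)\ge c>0.\tag{16}$$

Let $\tau$ run over the multiples of $(m+1)p$. Let $F_\tau$ be the $(m+1)\times m$ matrix with rows $\Phi(Y_{\tau+jp})$, $1\le j\le m+1$.

The conditional covariance of $F_\tau u$ given $\mathcal F_\tau$ has bounded norm, by the Lipschitz assumption. Its determinant is the product of the successive linear prediction error variances, each of which is at least $c$ by (16). So its least eigenvalue is at least a constant $c'>0$.

Since $F_\tau$ has more rows than columns, there is an $\mathcal F_\tau$-measurable unit vector $a_\tau$ with $a_\tau^\top\mathbb E[F_\tau\mid\mathcal F_\tau]=0$. Put
$$\xi_\tau=F_\tau^\top a_\tau=(F_\tau-\mathbb E[F_\tau\mid\mathcal F_\tau])^\top a_\tau.$$
Then
$$F_\tau^\top F_\tau\succeq\xi_\tau\xi_\tau^\top,\qquad\mathbb E[\xi_\tau\xi_\tau^\top\mid\mathcal F_\tau]\succeq c'I,\qquad\mathbb E|\xi_\tau|^b\le C.$$
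The martingale differences $\xi_\tau\xi_\tau^\top-\mathbb E[\xi_\tau\xi_\tau^\top\mid\mathcal F_\tau]$ have bounded moments of order $b/2>1$. Their averages therefore tend to zero almost surely. Hence
$$\liminf\lambda_T/T\ge\frac{c'}{(m+1)p}>0.\qquad∎$$
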